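# An Exact One-Particle Hamiltonian for the Electronic Polaron in Disordered Molecular Semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A carrier in a molecular semiconductor is coupled to a quantum field of Frenkel excitons. We prove that, below the threshold for exciton emission, this many-body problem is exactly equivalent to a tight-binding problem with rapidly decaying transfer integrals, for any bandwidth, coupling strength and static disorder. One orbital per molecule suffices in an explicit energy window, and the lowest levels are enclosed between computable one-particle bounds.

---

Charge transport in oligoacene crystals and transistors is usually modelled by one particle moving on a disordered lattice. The actual carrier drags a cloud of molecular polarization, the electronic polaron [1], whose binding energy is about ten times the transfer integral. Bussac, Picon and Zuppiroli (BPZ) connected the two pictures [2]. They described the polarization by Frenkel excitons and, with a trial function of coherent states, obtained a tight-binding Hamiltonian with shifted site energies and narrowed transfer integrals. Their reduction is variational, is restricted to the lowest order in the ratio of the transfer integral $J$ to the exciton energy $\varepsilon$, and comes with no error estimate.

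The argument behind it is that the cloud forms faster than the carrier hops. Later projections of the Lang–Firsov type [3,4] need the same separation of time scales. This separation deteriorates for wide bands, and it is absent for the surface phonons of a gate oxide, whose energy is comparable to $J$ [5]. Without it, the polaron band runs into the continuum of states containing a real excitation, and the usual effective Hamiltonian of an isolated band [6] is not available. One-particle descriptions of a disordered polaron in this regime are approximate and energy dependent [7]. The closest rigorous results concern either weak hopping in the disordered Holstein model [8] or the spectrum of translation-invariant polarons [9,10].

We will show that no separation of time scales is needed. Let $E_0$ be the ground state energy, $\omega$ the lowest exciton energy and $\bar E_p$ the largest polarization energy in absolute value. Then

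- (*i*) up to any energy below $E_0+\omega$, the many-body Hamiltonian is unitarily equivalent to an energy-independent tight-binding Hamiltonian with a bounded number of orbitals per molecule, whatever the transfer integrals, the coupling and the disorder;
- (*ii*) one orbital is enough below $E_0+\omega-\bar E_p$, and, for unfrustrated hopping, in a window that stays open at every coupling strength;
- (*iii*) the levels in the first of these windows lie between those of two explicit one-particle problems, the upper one being a corrected form of the BPZ Hamiltonian.

The threshold in (*i*) is optimal, and the strong-coupling window in (*ii*) is optimal up to the constant in an exponent. We know of no earlier exact reduction of a disordered polaron that holds without a gap above its band.

We start from the model of Ref. [2], for $M$ molecules with arbitrary positions $\mathbf r_\ell$ and principal axes $\mathbf e_\ell^i$. The $3M$ exciton operators $b_{\ell i}$ are collected in a vector $b$, and $\hbar=1$:

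$$
H=T+\sum_n|n\rangle\langle n|\,\big[I_n-f_n\cdot(b+b^+)\big]+\varepsilon\,b^+\!\cdot b+\tfrac12(b+b^+)\cdot W(b+b^+).\tag{1}
$$

Here $I_n$ is the bare site energy and $W$ is the dipole–dipole interaction. The component $(f_n)_{\ell i}$ is the transition dipole along $\mathbf e_\ell^i$ times the field of the charge on site $n$, and it vanishes for $\ell=n$. Unlike BPZ, we keep the excitation energy of the charged molecule in the sum. The hopping term $T=-\sum_{n\ne m}J_{nm}|n\rangle\langle m|$ is Hermitian and may be complex. It has range $R$ and links each molecule to at most $z$ others. We put $J_*=\max_n\sum_m|J_{nm}|$.

The crystal is assumed stable, $\varepsilon+2W>0$. The exciton energies are then the eigenvalues of $\Omega=[\varepsilon(\varepsilon+2W)]^{1/2}$, which lie in an interval $[\omega,\omega']$ with $\omega>0$. Introduce new boson operators $c$ by

$$c+c^+=(\Omega/\varepsilon)^{1/2}(b+b^+),\qquad c-c^+=(\varepsilon/\Omega)^{1/2}(b-b^+).$$

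After removal of the zero-point energy,

$$
H=h_0+D,\qquad h_0=T+\sum_n\big[I_n+E_p(n)\big]|n\rangle\langle n|,\qquad D=\sum_n|n\rangle\langle n|\,D_n,\tag{2}
$$

where

$$
D_n=(c^+-x_n)\cdot\Omega\,(c-x_n),\qquad x_n=\Omega^{-1}g_n,\qquad g_n=(\varepsilon/\Omega)^{1/2}f_n,\qquad E_p(n)=-x_n\cdot\Omega x_n .
$$

Only the form (2) is used below, so the results also cover optical phonons, with $\omega$ the lowest mode included. We write $e_0$ for the lowest level of $h_0$, $w$ for the width of its spectrum, and $E_0\le E_1\le\dots$ for the levels of $H$.

The ground state $\chi_n$ of $D_n$ is the polarization cloud of a carrier held on site $n$. Let $P_0$ project on the $M$ dressed states $|n\rangle\otimes\chi_n$, and let $Q_0=1-P_0$. For any one-particle matrix $A$, the operator $P_0AP_0$ has the matrix $\kappa\circ A$, the entrywise product of $A$ with the overlaps

$$
\kappa_{nm}=\langle\chi_n|\chi_m\rangle=e^{-\frac12|x_n-x_m|^2}=\exp\Big[-\frac{(X_n-X_m)\cdot\Omega\,(X_n-X_m)}{2\varepsilon}\Big].\tag{3}
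$$

The vectors $X_n=-(\varepsilon+2W)^{-1}f_n$ are the displacements of BPZ. In particular $P_0HP_0$ is the tight-binding Hamiltonian $h_+=\kappa\circ h_0$, with site energies $I_n+E_p(n)$ and transfer integrals $\kappa_{nm}J_{nm}$. This is the BPZ Hamiltonian, except that their exponent has $\varepsilon$ in place of $\Omega$. Their product trial state omits the van der Waals correlations of the ground state, whereas (3) is the Lang–Firsov factor of the true normal modes.

We can now say what an exact reduction is. A constant is called *uniform* if it depends only on $J_*$, $R$, $z$, $\max|I_n|$, $\bar E_p$, $\omega$, $\omega'$ and the distance of a cutoff $E_c$ from the top of the window under consideration. It does not depend otherwise on the size of the crystal or on its disorder. We say that $H$ is *exactly reduced up to $E_c$ with $d$ orbitals* if there is a Hermitian matrix $h_{\rm eff}$, with at most $d$ orbitals per molecule, and an isometry $U$ from these orbitals into the many-body space, with two properties.

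First, $U$ maps the eigenstates of $h_{\rm eff}$ of energy at most $E_c$ onto all the eigenstates of $H$ of energy at most $E_c$, preserving the energies. Second, both operators are short ranged: for every $k$, and every coordinate $\hat r$ of the carrier,

$$
\|U_{nm}\|+\|(h_{\rm eff})_{nm}\|\le\frac{C_k}{(1+|\mathbf r_n-\mathbf r_m|)^{k}},\qquad\|\hat rU-U\hat r\|\le C,\tag{4}
$$

with uniform constants. Here $U_{nm}$ is the block of $U$ that takes the orbitals of site $m$ to states with the carrier on site $n$.

Such a reduction captures the dynamics as well as the spectrum. A normalized wave packet $\psi=Uu$ with energies below $E_c$ evolves as $\psi(t)=Uu(t)$, where $u(t)=e^{-ih_{\rm eff}t}u$. By (4),

$$
\Big|\,\|\hat r\,\psi(t)\|-\|\hat r\,u(t)\|\,\Big|\le C\qquad\text{for all }t.\tag{5}
$$

The polaron and the particle thus have the same root mean square displacement, up to a length that depends neither on the time nor on the sample size.

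The construction follows the ideas of intermediate Hamiltonians [11] and of Wannier functions with a frozen energy window [12,13], which reproduce only the lower part of a spectrum. It needs one input. Let $P=\sum_n|n\rangle\langle n|\otimes P_n$ be a projector, with $P_n$ of rank at most $d$ and $\|HP\|$ uniformly bounded, and let $Q=1-P$. Suppose that, for some $E_c'>E_c$ and some uniform $Z>0$,

$$
\|P\psi\|^2\ge Z\,\|\psi\|^2\quad\text{for every superposition }\psi\text{ of eigenstates of energy}\le E_c'.\tag{6}
$$

We will always take $E_c'$ halfway between $E_c$ and the top of the window. Choose a smooth function $0\le\theta\le1$, equal to $1$ on $[E_0,E_c]$ and to $0$ outside $[E_0-\omega,E_c']$, and put $\Theta=\theta(H)$. By (6), $\|Q\Theta\|\le\sqrt{1-Z}<1$. On the range of $P$ we can therefore define

$$
Y=(1-Q\Theta)^{-1}P,\qquad U=Y\,(Y^+Y)^{-1/2},\qquad h_{\rm eff}=U^+HU.\tag{7}
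$$

Since $Y=P+Q\Theta Y$, we have $PY=P$ and $Y^+Y\ge1$, so $U$ is an isometry. The same identity gives

$$
HY=HP+(H\Theta-HP\Theta)\,Y,\tag{8}
$$

so $h_{\rm eff}$ is bounded.

Let $\psi$ be an eigenstate of $H$ of energy $E\le E_c$. Then $\Theta\psi=\psi$, hence $(1-Q\Theta)\psi=P\psi$ and $\psi=YP\psi$. Thus $\psi=Uu$ for some $u$, and $h_{\rm eff}u=U^+H\psi=Eu$. If a normalized $u'$ is orthogonal to all the vectors $u$ so obtained, then $Uu'$ is orthogonal to all eigenstates of $H$ up to $E_c$, and $\langle u'|h_{\rm eff}|u'\rangle>E_c$. Hence $h_{\rm eff}$ has no other level up to $E_c$. This is the first property.

For the second, write ${\rm ad}\,A=\hat rA-A\hat r$, and call $A$ *local* if ${\rm ad}^kA$ is uniformly bounded for each $k\ge0$. Only the hopping term fails to commute with $\hat r$, so $\|{\rm ad}^kH\|\le J_*R^k$ for $k\ge1$. Duhamel's formula reads

$$
{\rm ad}^ke^{itH}=i\sum_{j=1}^k\binom kj\int_0^te^{i(t-t')H}\,({\rm ad}^jH)\,({\rm ad}^{k-j}e^{it'H})\,dt',
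$$

and gives by induction $\|{\rm ad}^ke^{itH}\|\le C_kR^k(1+J_*|t|)^k$. The Fourier transforms of $\theta(E)$ and $E\theta(E)$ decay faster than any power, so $\Theta$ and $H\Theta$ are local. So are $P$, $Q$ and $HP$.

Products of local operators are local. A uniformly bounded inverse of a local operator is local, because ${\rm ad}\,A^{-1}=-A^{-1}({\rm ad}\,A)A^{-1}$. For a local $A\ge1$, the same then holds for $A^{-1/2}=\pi^{-1}\int_0^\infty(A+t)^{-1}t^{-1/2}dt$. By (7) and (8), $U$ and $h_{\rm eff}$ are local. Since $({\rm ad}^kA)_{nm}=(r_n-r_m)^kA_{nm}$, this proves (4).

Everything therefore rests on the weight condition (6). It is not automatic: the field has a number of modes proportional to the volume, and the cloud has a Coulomb tail. Physically, it should hold because a carrier that cannot emit an exciton carries only a few virtual ones, in modes attached to its recent positions. We now prove this, adapting the pull-through formula of field theory [14].

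Let $\delta=E_0+\omega-E_c'>0$ and $g=\max_n|g_n|\le(\omega'\bar E_p)^{1/2}$. Let $c_a$ be the normal modes, of energies $\omega_a$, and put $\hat g_a=\sum_ng_{n,a}|n\rangle\langle n|$. From $c_aH=(H+\omega_a)c_a-\hat g_a$, an eigenstate of energy $E\le E_c'$ obeys $c_a\psi=(H+\omega_a-E)^{-1}\hat g_a\psi$. Regard $c\psi=(c_a\psi)_a$ and $\hat g\psi=(\hat g_a\psi)_a$ as vectors with an additional mode index, on which $\Omega$ acts. By linearity, every normalized superposition $\psi$ of such eigenstates satisfies

$$
c\psi=\int_0^\infty e^{-t(H+\Omega)}\,\hat g\,e^{tH}\psi\;dt.\tag{9}
$$

The integrand has norm at most $ge^{-\delta t}$. The exciton number $N=c^+\!\cdot c$ therefore obeys $\langle N\rangle=\|c\psi\|^2\le g^2/\delta^2$.

To locate these excitons, fix an integer $K$. Let $\mathcal K_n$ be the space of modes spanned by the vectors $\Omega^jg_m$, with $0\le j\le K$ and $m$ within $K$ hops of $n$. Its dimension is at most $p=(K+1)(z+1)^K$. Let $N^\perp$ count the excitons in modes orthogonal to $\mathcal K_n$ when the carrier is on site $n$. Then $\langle N^\perp\rangle=\|\Pi c\psi\|^2$, where $\Pi$ projects the mode index on $\mathcal K_n^\perp$ when the carrier is on $n$.

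Expand $e^{-t(H+\Omega)}$ by Duhamel's formula in the perturbation $T+(\Omega-\omega)$, whose norm is at most $\Gamma=J_*+\omega'$. The unperturbed operator $H-T+\omega$ changes neither the site nor the mode index. Each factor of the perturbation either makes one hop or multiplies the mode vector by $\Omega-\omega$. Hence $\Pi$ annihilates all terms of order at most $K$ in (9).

A state confined to one site has the same mean energy for $H-T$ as for $H$, so $H-T\ge E_0$. The remainder of the expansion thus has norm at most $e^{-t(E_0+\omega)}(\Gamma t)^{K+1}/(K+1)!$, and

$$
\langle N^\perp\rangle^{1/2}\le g\int_0^\infty e^{-\delta t}\min\Big\{1,\frac{(\Gamma t)^{K+1}}{(K+1)!}\Big\}dt\le\frac g\delta\Big[e^{-(K+1)}+e^{-\delta(K+1)/(e^2\Gamma)}\Big].\tag{10}
$$

For the last step we split the integral at $t=(K+1)/(e^2\Gamma)$ and used $j!\ge(j/e)^j$.

Choose $K$ so that the right side of (10) is at most $1/2$, and an integer $N_0\ge4g^2/\delta^2$. Let $P_n$ project on the states with at most $N_0$ excitons, all in $\mathcal K_n$. Then $\|HP\|$ is uniformly bounded, and

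$$Q\le N^\perp+\frac{N}{N_0+1}.$$

It follows that $\langle Q\rangle\le1/2$, so (6) holds with $Z=1/2$. Thus *$H$ is exactly reduced up to any $E_c<E_0+\omega$, with a uniform number $d\le\binom{p+N_0}{N_0}$ of orbitals* (claim (*i*) above).

The threshold cannot be raised. With no hopping, no coupling, equal site energies and $\Omega=\omega$, the level $E_0+\omega$ is already $3M^2$ times degenerate, which no bounded number of orbitals per molecule can reproduce.

The extra orbitals allow for excited states of the cloud, which can lie below the continuum at strong coupling [15]. For applications one wants to know when they can be dispensed with, that is, when (6) holds for the projector $P_0$ itself. Since $D_n$ has the gap $\omega$ above $\chi_n$,

$$
H\ \ge\ H_-\equiv h_0+\omega Q_0\ \ge\ e_0+\omega Q_0 .\tag{11}
$$

For $E_c'<e_0+\omega$, this gives (6) with $Z=(e_0+\omega-E_c')/\omega$.

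It remains to compare $e_0$ with $E_0$. The ground state of $h_0$, multiplied by the unpolarized vacuum, has energy at most $e_0+\bar E_p$. The variational principle also gives $E_0\le e_0+\|h_+-h_0\|$. Hence *one orbital suffices for $E_c<e_0+\omega$, and this window has the width*

$$
e_0+\omega-E_0\ \ge\ \omega-\min\Big\{\bar E_p,\ \max_n\sum_m|J_{nm}|(1-\kappa_{nm})\Big\}.\tag{12}
$$

The second entry of the minimum covers the narrow bands considered by BPZ. If all the levels of $h_+$ lie below $e_0+\omega$, the whole band is reproduced, and (7) becomes the effective Hamiltonian of des Cloizeaux [6]. The first entry does not involve the transfer integrals at all: it is enough that the polarization energy be smaller than the exciton gap. Table I indicates that the acenes meet this condition.

**Table I.** The one-orbital window guaranteed by (12) for arbitrary transfer integrals. The polarization energies are those quoted in Ref. [2]. For $\omega$ we take rounded energies of the lowest singlet exciton [16], so the last line is only indicative.

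| | Naphthalene | Anthracene | Tetracene | Pentacene |
|---|---|---|---|---|
| $\bar E_p$ (eV) | 0.99 | 1.19 | 1.39 | 1.55 |
| $\omega$ (eV) | 3.9 | 3.1 | 2.3 | 1.8 |
| $\omega-\bar E_p$ (eV) | 2.9 | 1.9 | 0.9 | 0.25 |

Harmonicity played no part in (7), (11) or (12). They hold for any medium that has a unique ground state $\chi_n$ and a gap at least $\omega$ when the carrier is held on site $n$. In that case $E_p(n)$ is the energy of $\chi_n$ relative to the unrelaxed medium, and $1-\kappa_{nm}$ is replaced by its modulus. This includes saturable molecules, whose effect BPZ found important in tetracene and pentacene.

The bound (12) says nothing when the band is wide and the coupling is strong at the same time. Suppose then that the hopping is unfrustrated, $J_{nm}\ge0$, and connects all the molecules. Define the reorganization energy

$$
\lambda=\max_{n,m}\,(x_n-x_m)\cdot\Omega\,(x_n-x_m)\le4\bar E_p,\qquad s=\lambda/\omega .
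$$

We will prove that *one orbital suffices for $E_c<E_0+\gamma$, where $\gamma=\omega e^{-4s}$, whatever the size of the transfer integrals.*

In the coordinates $y=(c+c^+)/\sqrt2$, a coherent state of real displacement $\xi$ is the Gaussian $\chi_\xi\propto\exp(-\frac12|y-\sqrt2\,\xi|^2)$, and $\chi_n=\chi_{x_n}$. Let $\mathcal C$ be the closed convex hull of the vectors

$$\int_0^\infty\Omega e^{-t\Omega}x_{n(t)}\,dt,$$

where $n(t)$ is any piecewise constant sequence of sites. These are the displacements left by all possible histories of the carrier, and they include every $x_n$. For two of them and a unit vector $\nu$, the Cauchy–Schwarz inequality gives

$$
|\nu\cdot(\xi-\xi')|\le\sqrt\lambda\int_0^\infty|\Omega^{1/2}e^{-t\Omega}\nu|\,dt\le\sqrt{\frac\lambda\omega}\;\Big(\nu\cdot\frac{\Omega}{2\Omega-\omega}\,\nu\Big)^{1/2}\le\sqrt s .\tag{13}
$$

In the second step the integrand was split with the weights $e^{\pm\omega t/2}$. The diameter of $\mathcal C$ is therefore at most $\sqrt s$.

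The state $e^{-tD_n}\chi_\xi$ is a positive multiple of the coherent state of displacement $x_n+e^{-t\Omega}(\xi-x_n)$. This map extends a history by a stay on site $n$, so it preserves $\mathcal C$. Consider the cone of states whose components are

$$
\Psi_n=\int_{\mathcal C}\chi_\xi\;\rho_n(d\xi),\qquad\rho_n\ge0 .\tag{14}
$$

By (13), they obey

$$
\langle\chi_n|\Psi_n\rangle\ge e^{-s/2}\rho_n(\mathcal C)\ge e^{-s/2}\|\Psi_n\|.\tag{15}
$$

The cone is closed, because $\mathcal C$ is compact and (15) bounds the total masses of the $\rho_n$. Since $J_{nm}\ge0$, every term of the expansion of $e^{-tH}$ in powers of $T$ preserves it.

Taking absolute values does not raise the energy, so $H$ has a nonnegative ground state. The strictly positive state $\sum_n|n\rangle\otimes\chi_n$ overlaps with it. Applying $e^{-tH}$ to this state, normalizing and letting $t\to\infty$, we obtain a ground state $\Psi$ of the form (14). No component $\Psi_n$ vanishes, since the eigenvalue equation would then force all neighbouring components to vanish.

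Write a smooth, compactly supported state as $\psi_n=F_n\Psi_n$. Integration by parts gives

$$
\langle\psi|H-E_0|\psi\rangle=\frac12\sum_n\int\Psi_n^2\,\nabla F_n^*\cdot\Omega\nabla F_n+\frac12\sum_{n,m}J_{nm}\int\Psi_n\Psi_m|F_n-F_m|^2\ \ge\ \frac\omega2\sum_n\int\Psi_n^2|\nabla F_n|^2.\tag{16}
$$

The hopping has now dropped out. Moreover $\chi_\xi\chi_{\xi'}=e^{-|\xi-\xi'|^2/2}\chi^2_{(\xi+\xi')/2}$. Hence both $\Psi_n^2$ and the probability density $\sigma_n=\chi_n\Psi_n/\langle\chi_n|\Psi_n\rangle$ are positive mixtures of the Gaussian densities $\chi_\zeta^2$, with $\zeta\in\mathcal C$.

We use an argument of Bardet, Gozlan, Malrieu and Zitt for such mixtures [17]. A Gaussian integral gives $\int\chi_{\zeta'}^4/\chi_\zeta^2=e^{4|\zeta-\zeta'|^2}\le e^{4s}$, and by convexity $\int\sigma_n^2/\chi_\zeta^2\le e^{4s}$. Let $\bar F_n=\int F_n\sigma_n$, and let $\langle\cdot\rangle_\zeta$ and ${\rm Var}_\zeta$ refer to the density $\chi_\zeta^2$. By the Cauchy–Schwarz inequality,

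$$|\bar F_n-\langle F_n\rangle_\zeta|^2\le(e^{4s}-1)\,{\rm Var}_\zeta F_n .$$

The Gaussian Poincaré inequality, ${\rm Var}_\zeta F\le\frac12\langle|\nabla F|^2\rangle_\zeta$, then yields

$$
\langle|F_n-\bar F_n|^2\rangle_\zeta\le e^{4s}\,{\rm Var}_\zeta F_n\le\tfrac12e^{4s}\langle|\nabla F_n|^2\rangle_\zeta .
$$

Integrate this over the mixture that represents $\Psi_n^2$, sum over $n$ and use (16). The result is

$$\sum_n\|\psi_n-\bar F_n\Psi_n\|^2\le\langle\psi|H-E_0|\psi\rangle/\gamma .$$

On the other hand $\bar F_n=\langle\chi_n|\psi_n\rangle/\langle\chi_n|\Psi_n\rangle$, so (15) gives $\sum_n\|\bar F_n\Psi_n\|^2\le e^{s}\|P_0\psi\|^2$. By the triangle inequality,

$$
\|\psi\|\le e^{s/2}\|P_0\psi\|+\big[\langle\psi|H-E_0|\psi\rangle/\gamma\big]^{1/2}.\tag{17}
$$

This extends by continuity to all states of finite energy. It gives (6) for $P_0$, with

$$Z=e^{-s}\Big[1-\sqrt{(E_c'-E_0)/\gamma}\,\Big]^2 .$$

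Together with (12), this establishes claim (*ii*).

A window that depends only on $\omega$ and $\lambda$ has to be exponentially small. To see this, take in (2) one mode per site, with $\Omega=\omega=1$ and $x_n$ equal to $\sqrt S$ times the $n$-th unit vector, so that $s=2S$. Take $h_0=-J|u\rangle\langle u|$, with $u$ the normalized uniform state. The state $\phi=u\otimes|0\rangle$ has the weights $p_k=e^{-S}S^k/k!$ on the levels $k$ of $D$. Put

$$A=\sum_{k\ge1}\frac{p_k}{k},\qquad B=\sum_{k\ge1}\frac{p_k}{k^2},$$

and choose $J=1/A$. The Cauchy–Schwarz inequality gives $B\ge A^2$ and $J\le S/(1-e^{-S})^2$. Let $\eta=Je^{-S/2}$, with $S$ large enough that $2\eta\le1$.

Consider the $(M+1)$-dimensional space of states $\psi=\psi'+\alpha D^{-1}Q_0\phi$, with $\psi'$ in the range of $P_0$. Here $\|\psi\|^2=\|\psi'\|^2+|\alpha|^2B$, and $\beta=\langle\phi|\psi'\rangle$ obeys $|\beta|\le e^{-S/2}\|\psi'\|$. Since $H\le D-J|\phi\rangle\langle\phi|$,

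$$
\langle\psi|H|\psi\rangle\le|\alpha|^2A-|\beta+\alpha A|^2/A\le2|\alpha\beta|\le\eta\,\|\psi\|^2 .
$$

So $H$ has $M+1$ levels not exceeding $\eta$.

Next, $H\ge-2\eta$ holds provided $(J/M)\sum_nR_n\le1$, where $R_n=(D_n+2\eta)^{-1}$. Let $o_n$ project on the states in which mode $n$ is occupied. For any $\tau>0$,

$$R_n\le(1+\tau)(1-o_n)R_n(1-o_n)+(1+1/\tau)\,o_nR_no_n .$$

Dropping the energy of the other modes, and using $p_0=\eta^2A^2$, we find

$$
(1-o_n)R_n(1-o_n)\le\sum_{k\ge0}\frac{p_k}{k+2\eta}\le A+\frac{p_0}{2\eta}-\eta B<A .
$$

Dropping instead the energy of mode $n$, and calling $j$ the number of occupied modes, we find

$$\sum_no_nR_no_n\le\max_{j\ge1}\frac{j}{j-1+2\eta}=\frac1{2\eta}.$$

For small $\tau$ and large $M$ the proviso therefore holds. There are then $M+1$ levels within $3\eta\sim\frac32s\,e^{-s/4}$ of the ground state, one more than a one-orbital model possesses. The coefficient $4$ in the exponent of $\gamma$ cannot be lowered below $1/4$.

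We turn finally to the computation of the levels. The upper bound $E_j\le E_j^+$, where $E_j^+$ are the eigenvalues of $h_+$, is the Rayleigh–Ritz principle. For a lower bound we apply Bazley's method [18] to the operator $H_-$ of (11), which turns out to be a one-particle problem.

For $E<e_0+\omega$, put $G=(h_0+\omega-E)^{-1}>0$, so that $H_--E=G^{-1}-\omega P_0$. The number of levels of $H_-$ below $E$ equals the number of eigenvalues above $1$ of the $M\times M$ matrix

$$
L(E)=\omega P_0GP_0=\omega\;\kappa\circ(h_0+\omega-E)^{-1}.\tag{18}
$$

These eigenvalues increase with $E$. Let $E_j^-$ be the energy at which the $(j+1)$-th largest of them equals $1$. *Every level $E_j<e_0+\omega$ then satisfies*

$$
E_j^-\le E_j\le E_j^+ .\tag{19}
$$

Both bounds require only the static Hamiltonian $h_0$ and the overlaps (3). Their errors obey

$$
E_j^+-E_j\le\frac{v^2}{e_0+\omega-E_j},\qquad v=\max_n\sum_m|J_{nm}|\sqrt{1-\kappa_{nm}^2},\tag{20}
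$$

$$
E_j-E_j^-\le\Big[\frac{\omega\,w}{\Delta(\Delta+w)}\Big]^2\Big[\max_n\,x_n\cdot(\Omega-\omega)x_n+2\omega S^2\Big],\tag{21}
$$

where $\Delta=e_0+\omega-E_j^-$ and $S=\max_n|x_n|^2$.

To prove (20), note that the blocks of $Q_0HP_0=Q_0TP_0$ have norms $|J_{nm}|(1-\kappa_{nm}^2)^{1/2}$, so $\|Q_0HP_0\|\le v$. By (11), $H-E_j\ge e_0+\omega-E_j>0$ on the range of $Q_0$. The Schur complement of this block has at least $j+1$ nonpositive eigenvalues, as does $H-E_j$. It is also bounded below by $h_+-E_j-v^2/(e_0+\omega-E_j)$, and (20) follows.

To prove (21), take $E=E_j^-$ and the trial states $\psi=\omega G\phi$, with $\phi$ in the span of the $j+1$ leading eigenvectors of $L(E)$. In these states the cloud lags behind the carrier. Since $L\ge1$ on this span,

$$
\langle\psi|H_--E|\psi\rangle=\omega\langle\phi|L-L^2|\phi\rangle\le0,\qquad\|\psi\|\ge\|L\phi\|\ge\|\phi\| .
$$

Put $\hat x_a=\sum_nx_{n,a}|n\rangle\langle n|$ and $\tilde c_a=c_a-\hat x_a$. The inequality $k-1\le k(k-1)/2$ for integers $k\ge1$ gives

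$$
\langle\psi|H-H_-|\psi\rangle\le\sum_a(\omega_a-\omega)\|\tilde c_a\psi\|^2+\frac\omega2\sum_{a,a'}\|\tilde c_{a'}\tilde c_a\psi\|^2 .
$$

Because $c_a\phi=\hat x_a\phi$, and $c_a$ commutes with $G$, we have

$$\tilde c_a\psi=\omega[G,\hat x_a]\phi,\qquad\tilde c_{a'}\tilde c_a\psi=\omega\big[[G,\hat x_a],\hat x_{a'}\big]\phi .$$

Inside the commutators we may subtract from $G$ the midpoint of its spectrum, which leaves an operator of norm $w/[2\Delta(\Delta+w)]$. We bound the two terms of the first commutator and the four terms of the second separately. The min–max principle then gives (21), and completes claim (*iii*).

Equation (20) supplies the error estimate missing from the BPZ reduction: once the overlaps are corrected, the error is of second order in the hopping. The upper bound nevertheless fails for a wide band. In a perfect crystal $E_0^+-e_0$ grows linearly with $J$, whereas $E_0-e_0$ never exceeds $\bar E_p$. The lower bound does not have this defect. Its error is quadratic in $w$ for a narrow band and remains bounded as $w\to\infty$. For a dispersionless field with $S<1$, it gives the ground state energy to within $2\omega S^2/(1-S)^2$, for all transfer integrals and any disorder.

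These results concern one carrier in a frozen molecular configuration. As in Ref. [2], slow librations enter only as static disorder, and thermally excited excitons are not considered. Our bound on the number of orbitals in (*i*) is large and has not been optimized. We have also not determined which states of $h_{\rm eff}$ are localized. What (4) and (5) establish is that, below the emission threshold, the localization and the spreading of the electronic polaron are exactly those of one particle in a short-ranged disordered lattice, however fast the carrier moves compared with its cloud.

---

[1] Y. Toyozawa, Prog. Theor. Phys. **12**, 421 (1954).

[2] M. N. Bussac, J.-D. Picon and L. Zuppiroli, Europhys. Lett. **66**, 392 (2004); arXiv:cond-mat/0306353.

[3] I. G. Lang and Yu. A. Firsov, Sov. Phys. JETP **16**, 1301 (1963).

[4] M. Casula *et al.*, Phys. Rev. Lett. **109**, 126408 (2012).

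[5] H. Houili, J.-D. Picon, L. Zuppiroli and M. N. Bussac, arXiv:cond-mat/0510751.

[6] J. des Cloizeaux, Nucl. Phys. **20**, 321 (1960).

[7] M. Berciu, A. S. Mishchenko and N. Nagaosa, arXiv:0906.1233; H. Ebrahimnejad and M. Berciu, arXiv:1203.5836.

[8] R. Mavi and J. Schenker, arXiv:1709.06621.

[9] R. Seiringer, arXiv:2210.17123; D. Mitrouskas, arXiv:2611.09586.

[10] S. Polzer, arXiv:2206.14425 and arXiv:2607.05286.

[11] J.-P. Malrieu, Ph. Durand and J.-P. Daudey, J. Phys. A **18**, 809 (1985).

[12] I. Souza, N. Marzari and D. Vanderbilt, Phys. Rev. B **65**, 035109 (2001).

[13] H. Cornean, D. Gontier, A. Levitt and D. Monaco, arXiv:1712.07954.

[14] J. Fröhlich, Ann. Inst. Henri Poincaré A **19**, 1 (1973).

[15] J. Bonča, S. A. Trugman and I. Batistić, Phys. Rev. B **60**, 1633 (1999).

[16] M. Pope and C. E. Swenberg, *Electronic Processes in Organic Crystals and Polymers* (Oxford University Press, New York, 1999).

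[17] J.-B. Bardet, N. Gozlan, F. Malrieu and P.-A. Zitt, arXiv:1507.02389.

[18] N. W. Bazley, Phys. Rev. **120**, 144 (1960).
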